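\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbL}{\mathbb L}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bfD}{\mathbf D}
\newcommand{\bfy}{\mathbf y}
\newcommand{\calA}{\mathcal A}
\newcommand{\calO}{\mathcal O}
\newcommand{\calV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Inv}{Inv}
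\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}

\title[Positive structure constants]{Positive structure constants in equivariant oriented cohomology of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldin and Zhong found a formula for the structure constants of the equivariant oriented cohomology of a flag variety, in the bases dual to products of Demazure or push-pull operators. For a general formal group law these constants have mixed signs. We multiply their basis elements by explicit units, which are trivial in cohomology and K-theory, and extend their formula to the new bases. When an integer parameter in the units is large, we prove that every structure constant is a series with nonnegative integer coefficients in the Chern classes of the simple roots and the coefficients of the formal group law. This holds for every $G/P$ with no prime inverted, and it lifts the positivity theorems of Graham and Anderson--Griffeth--Miller to equivariant cobordism. In non-equivariant cobordism we obtain a positive basis made of resolutions of Schubert varieties.
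\end{abstract}

\maketitle

\section{Introduction}

The Schubert classes of a flag variety $G/P$ multiply with nonnegative coefficients. This was extended to torus-equivariant cohomology by Graham \cite{Gr}, to K-theory by Brion \cite{Br}, and to equivariant K-theory by Anderson, Griffeth and Miller \cite{AGM}. The three theorems have a common formulation. Write the formal group law as $x+y+\beta xy$, and let $x_1,\dots,x_n$ be the first Chern classes of the simple roots. Then the structure constants lie in $\bbN[\beta,x_1,\dots,x_n]$.

An oriented cohomology theory in the sense of Levine and Morel \cite{LM} may have any formal group law
\[
F(x,y)=x+y+\sum_{i,j\ge1}a_{ij}x^iy^j,
\]
and algebraic cobordism $\Omega$ has the universal one. Here the class of a Schubert variety depends on a choice of resolution, as Bressler and Evens showed \cite{BE}. Algorithms for multiplying Bott--Samelson classes were given in \cite{CPZ,HK}, and an algebraic model of the equivariant theory was built in \cite{CZZ1,CZZ2,CZZ3}. In this model Goldin and Zhong \cite[Theorem 4.1]{GZ} obtained a formula for the structure constants of the bases $X^*_{I_w}$ and $Y^*_{I_w}$, extending that of Goldin and Knutson \cite{GK}. Their theorem makes no statement about signs, and mixed signs occur already in type $A_2$ (Example \ref{ex:A2}).

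From computations in rank two, Ganter and Ram \cite[\S6]{GR} suggested that equivariant cobordism might satisfy an analogue of the theorems of \cite{Gr,AGM}. They did not fix a precise statement. Other work has studied classes attached to special laws, such as the hyperbolic \cite{LZ} and connective \cite{Ga} ones, and there is now a counting rule for the cohomological constants in type $A$ \cite{Lam}. We know of no earlier positivity theorem for the universal law on a general $G/P$.

Our main result is Theorem \ref{thm:main}. We multiply the basis elements of \cite{GZ} by explicit units depending on an integer $N$. This does not change their degrees, their supports, their leading restrictions, or their images in cohomology and K-theory. The structure constants of the new bases are given by a formula which at $N=0$ is that of Goldin and Zhong. For all large $N$, they are series in the $x_i$ and the $a_{ij}$ with nonnegative integer coefficients. No smaller semiring of coefficients is possible (Corollary \ref{cor:iff}).

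The proof takes the theorems of \cite{Gr,AGM} as input. The units contribute positive terms that outweigh the negative ones, uniformly in the degree. Some coefficients, however, are the same in all bases of this kind, so that no unit can correct them. We compute these coefficients, using globally generated bundles on the flag variety of a Levi subgroup and K\"onig's theorem on matchings, and find that they are already positive.

One would like the positive basis to consist of resolutions of Schubert varieties. Theorem \ref{thm:res} achieves this in non-equivariant cobordism: start from arbitrary resolutions and blow up the base locus of a general pencil of high degree. The equivariant analogue is false (Proposition \ref{prop:no}).

In \S\ref{sec:prelim} we fix notation and state the results we use. In \S\ref{sec:twist} we define the twisted bases and prove a Leibniz rule for them. In \S\ref{sec:main} we state the main theorem and prove the formula. In \S\ref{sec:coh} we compare the structure constants with those of singular cohomology, and in \S\ref{sec:pos} we prove positivity. Resolutions are treated in \S\ref{sec:res}.

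\section{Preliminary}\label{sec:prelim}

Let $G$ be a complex semisimple group of adjoint type, and let $T\subset B\subset P$ be a maximal torus, a Borel subgroup and a parabolic subgroup. Let $\al_1,\dots,\al_n$ be the simple roots and $\Lambda$ the root lattice. Let $W$ be the Weyl group and $W^P$ the set of minimal representatives of $W/W_P$, with the Bruhat order. Put
\[
\Inv(w)=\{\ga>0: w^{-1}\ga<0\},\quad X(w)=\overline{BwP/P},\quad Y(w)=\overline{B^-wP/P}.
\]
For $A\in\bbN^n$ we write $x^A=\prod x_i^{A_i}$, $\al^A=\prod\al_i^{A_i}$ and $|A|=\sum A_i$.

\subsection{The Lazard ring}
Let $\wt\bbL=\bbZ[a_{ij}:i,j\ge1]$ be the polynomial ring, and give $a_{ij}$ \emph{weight} $i+j-1$. The Lazard ring $\bbL$ is the graded quotient of $\wt\bbL$ over which $F$ is the universal formal group law. It is torsion free. Let $\bbL_+\subset\bbL$ be the image of $\bbN[a_{ij}]$.

\begin{ex}
The law over $\bbZ$ with logarithm $x-x^2$ is $x+y+\Gamma$, where $\Gamma=2xy+2(x+y)\Gamma+\Gamma^2$. All its coefficients $a_{ij}$ are strictly positive. Hence $\bbL_+\cap(-\bbL_+)=0$, so membership in $\bbL_+$ is a true sign condition.
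\end{ex}

Let $S=\bbL[[x_1,\dots,x_n]]$ be the formal group algebra of $\Lambda$ \cite{CPZ}. It contains elements $x_\mu$, $\mu\in\Lambda$, with $x_{\al_i}=x_i$ and $x_{\mu+\nu}=F(x_\mu,x_\nu)$, and $W$ acts by $w(x_\mu)=x_{w\mu}$. A series is homogeneous of degree $d$ if its coefficient of $x^A$ has weight $|A|-d$ for every $A$.

We work with the universal law and the adjoint group. The corresponding results for other laws and other isogeny types follow by extension of scalars.

\subsection{The operator algebra and its dual}
Let $Q=S[x_\ga^{-1}:\ga\text{ a root}]$. The twisted group algebra $Q_W$ has left $Q$-basis $\{\de_w\}$ with $\de_wq=w(q)\de_w$, and it acts on $Q$ by $q\de_w\cdot r=q\,w(r)$. For a simple root $\al$ put
\[
X_\al=\frac1{x_\al}(1-\de_\al),\qquad Y_\al=\frac1{x_{-\al}}+\frac1{x_\al}\de_\al .
\]
Throughout, $Z$ denotes one of the two families $-X$ and $Y$. Thus
\[
Z_\al=p_\al+x_\al^{-1}\de_\al,\qquad\text{with } p_\al=-x_\al^{-1}\ \text{ or }\ p_\al=x_{-\al}^{-1}.
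\]
For a word $I=(i_1,\dots,i_k)$ put $Z_I=Z_{\al_{i_1}}\cdots Z_{\al_{i_k}}$. Fix a reduced word $I_w$ for each $w\in W$, in such a way that $I_{uv}$ is the concatenation of $I_u$ and $I_v$ for $u\in W^P$ and $v\in W_P$. The $Z_{I_w}$ form a left $S$-basis of the algebra $\bfD_F$ generated by $S$ and the $X_\al$ \cite[Proposition 7.7]{CZZ1}. Define $d_{I,w}\in S$ by
\[
Z_I=\sum_{w\in W}d_{I,w}Z_{I_w}.
\]

We regard $f\in Q_W^*=\Hom_Q(Q_W,Q)$ as the function $y\mapsto f|_y=\langle f,\de_y\rangle$ on $W$, and multiply functions pointwise. The left action of $Q_W$ defined by $\langle z\bullet f,z'\rangle=\langle f,z'z\rangle$ is then
\[
(r\bullet f)|_y=y(r)\,f|_y,\qquad(\de_w\bullet f)|_y=f|_{yw}.
\]
The subring $\bfD_F^*=\Hom_S(\bfD_F,S)$ is the completed equivariant cobordism ring of $G/B$. Its subring $\calA$ of $W_P$-invariants is $\Omega_T(G/P)$ \cite{CZZ3}. The dual basis elements $X^*_{I_w}$ with $w\in W^P$ form an $S$-basis of $\calA$ \cite[Corollary 8.4]{CZZ2}.

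\subsection{Schubert bases}
\begin{defn}
A \emph{Schubert basis} is a family $\{\zeta_w\}_{w\in W^P}$ in $\calA$ such that $\zeta_w$ is homogeneous of degree $\ell(w)$ and
\begin{equation}\label{eq:axioms}
\zeta_w|_y=0\ \text{ unless }y\ge w,\qquad \zeta_w|_w=\prod_{\ga\in\Inv(w)}x_\ga .
\end{equation}
\end{defn}

Such a family is unitriangular with respect to $\{(-1)^{\ell(w)}X^*_{I_w}\}$, so it is an $S$-basis of $\calA$. We write
\[
\zeta_u\zeta_v=\sum_{w\ge u,v}c^w_{u,v}\zeta_w .
\]
We call the basis \emph{K-positive} if the $c^w_{u,v}$ map into $\bbN[\beta][[x_1,\dots,x_n]]$ when $F$ is specialized to $x+y+\beta xy$.

Setting all $a_{ij}=0$ and $x_i=\al_i$ sends $\zeta_w$, for degree reasons, to the class $\si_w=[Y(w)]\in H_T^*(G/P)$. Write $\si_u\si_v=\sum\bar c^{\,w}_{u,v}\si_w$.

\begin{thm}\label{thm:known}
\begin{enumerate}
\item \cite{Gr} Each $\bar c^{\,w}_{u,v}$ lies in $\bbN[\al_1,\dots,\al_n]$.
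\item \cite[\S5]{AGM} In each of the bases $[\calO_{Y(w)}]$ and $[\calO_{Y(w)}(-\partial Y(w))]$ of $K_T(G/P)$, the structure constant indexed by $u,v,w$ lies in
\[
(-1)^{\ell(w)-\ell(u)-\ell(v)}\,\bbN[e^{-\al_1}-1,\dots,e^{-\al_n}-1].
\]
\end{enumerate}
\end{thm}

\begin{ex}\label{ex:GZ}
The family $\zeta_w=Z^*_{I_w}$ is a Schubert basis if $Z=-X$ and $P$ is arbitrary, or if $Z=Y$ and $P=B$. In K-theory, where $\beta=-1$ and $x_i=1-e^{-\al_i}$, these families become the two bases of Theorem \ref{thm:known}(2); see \cite[\S2]{GZ}. By homogeneity, $x^A$ occurs in $c^w_{u,v}$ together with $\beta^{|A|+\ell(w)-\ell(u)-\ell(v)}$. So Theorem \ref{thm:known}(2) says that both families are K-positive.
\end{ex}

For $c\in\bbL$, let $\|c\|$ be the least sum of absolute values of the coefficients of a lift of $c$ to $\wt\bbL$. This function is subadditive and submultiplicative. Call $\sum c_Ax^A$ \emph{convergent} if $\sum\|c_A\|x^A$ converges near the origin, and let $S^c\subset S$ be the subring of convergent series. A Schubert basis is \emph{convergent} if all $\zeta_w|_y$ lie in $S^c$.

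\begin{lem}\label{lem:conv}
Every $x_\mu$ lies in $S^c$, and the bases of Example \ref{ex:GZ} are convergent. If all values of $f\in\calA$ lie in $S^c$, then so do the coefficients of $f$ in any convergent Schubert basis.
\end{lem}

\begin{proof}
The series $F$ is convergent. The formal inverse satisfies $\iota=-x-\sum a_{ij}x^i\iota^j$, so it is majorized by the analytic solution of $y=x+\sum_{i,j\ge1}x^iy^j$. By the method of majorants, substituting convergent series without constant term into a convergent series gives a convergent series. Hence $x_\mu\in S^c$, and $W$ preserves $S^c$.

If $r\in S$ and $x_ir\in S^c$, then clearly $r\in S^c$. Applying $W$ gives the same statement for $x_\ga$, for every root $\ga$. So the ring $Q^c=S^c[x_\ga^{-1}:\ga\text{ a root}]$ satisfies $S\cap Q^c=S^c$.

The matrix expressing the $Z_{I_w}$ in the $\de_y$ is triangular over $Q^c$ with invertible diagonal. The entries $Z^*_{I_w}|_y$ of its inverse therefore lie in $S\cap Q^c$. The last assertion follows in the same way, by inverting the matrix $(\zeta_w|_y)_{w,y\in W^P}$.
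\end{proof}

\section{Twisted bases and the Leibniz rule}\label{sec:twist}

Let $\la$ be the sum of the roots of the unipotent radical of $P$. It is dominant with stabilizer $W_P$. Put $\tau=\al_1+\dots+\al_n$ and
\[
\mu(y)=\tau+\la-y\la .
\]
Every simple root has coefficient at least $1$ in $\mu(y)$. Let $h\in\calA$ be the class with $h|_y=x_{\mu(y)}$. It is the first Chern class of an ample equivariant line bundle. Its image $\bar h$ in $H^*_T(G/P)$ satisfies the Chevalley formula
\begin{equation}\label{eq:chev}
(\bar h-\mu(y))\,\si_y=\sum_{y'\gtrdot y}m_{y,y'}\si_{y'},\qquad \mu(y')-\mu(y)=m_{y,y'}\,\ga .
\end{equation}
Here $y'=s_\ga y$, with $\ga>0$, runs over the covers of $y$ in $W^P$, and $m_{y,y'}=\langle y\la,\ga^\vee\rangle$ is a positive integer.

Define two series over $\wt\bbL$, and hence over $\bbL$, by
\[
\varphi(t)=\sum_{i,j\ge1}a_{ij}t^{i+j-1},\qquad U(t)=\frac{1-a_{11}t}{1-\varphi(t)} .
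\]
Thus $\varphi(t)=(F(t,t)-2t)/t$.

\begin{defn}
Let $N\in\bbN$ and put $z_y=Nx_{\mu(y)}$. The \emph{twist of level $N$} of a Schubert basis $\{\zeta_w\}$ is the family
\[
\xi_w=\frac{U(Nh)}{U(z_w)}\,\zeta_w,\qquad w\in W^P.
\]
\end{defn}

Multiplication by $h$ is triangular in the basis $\{\zeta_w\}$, and its diagonal entries have no constant term. So $U(Nh)$ is a well-defined unit of $\calA$, homogeneous of degree $0$. It follows that $\{\xi_w\}$ is again a Schubert basis. Since $U=1$ for the law $x+y+\beta xy$, the classes $\xi_w$ and $\zeta_w$ agree in cohomology and in K-theory.

The series $U$ was chosen for the following property. For series over $\wt\bbL$, inequalities are always meant coefficient by coefficient, with the $a_{ij}$ treated as variables.

\begin{lem}\label{lem:U}
Let $V(z,s)=U(z+s)/U(z)-1\in\wt\bbL[[z,s]]$, and let $m$ be a monomial of weight $k$ in the $a_{ij}$. Then $V\ge0$, and
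\begin{enumerate}
\item $V\ge m\,(z+s)^kV$;
\item $V\ge m\,s\,(z+s)^{k-1}$, if $m$ is not a power of $a_{11}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\varphi_0(t)=\varphi(t)-a_{11}t$ and $g(t)=\varphi_0(t)/(1-a_{11}t)$, so that $U=1/(1-g)$. With $t=z+s$ we have $V=(g(t)-g(z))U(t)$. Therefore
\[
V_0:=(1-\varphi(t))V=(1-a_{11}t)(g(t)-g(z))=\varphi_0(t)-\varphi_0(z)+a_{11}s\,g(z)\ge0 .
\]
So $V=V_0/(1-\varphi(t))\ge0$, and $V=V_0+\varphi(t)V\ge a_{ij}t^{i+j-1}V$ for all $i,j$. Iterating gives (1). If $(i,j)\ne(1,1)$, then $V\ge V_0\ge a_{ij}\,s\,t^{i+j-2}$. Combining this with (1) for $m/a_{ij}$ gives (2).
\end{proof}

The next lemma is the Leibniz rule of \cite[Theorem 3.7]{GZ} with one more factor. For a word $I=(i_1,\dots,i_k)$ and subsets $E,E'\subset\{1,\dots,k\}$, put, with $\al=\al_{i_j}$,
\[
B_j=\begin{cases}
x_\al\de_\al,& j\in E\cap E',\\
-p_\al x_\al\de_\al,& j\text{ lies in exactly one of }E,E',\\
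p_\al+p_\al^2x_\al\de_\al,& j\notin E\cup E'.
\end{cases}
\]
These are the operators of \cite{GZ}. They preserve $S$, because $p_\al x_\al\in S$ and the third one equals $p_\al x_\al Z_\al\de_\al$.

\begin{lem}\label{lem:leibniz}
For $r\in Q$ and $f,f'\in Q_W^*$,
\[
\langle r\bullet(ff'),Z_I\rangle=\sum_{E,E'}(B_1\cdots B_k\cdot r)\,\langle f,Z_{I|_E}\rangle\,\langle f',Z_{I|_{E'}}\rangle .
\]
\end{lem}

\begin{proof}
Since $\de_\al$ acts on $Q_W^*$ by a ring automorphism,
\[
Z_\al\bullet\bigl(r\bullet(ff')\bigr)=(p_\al r)\bullet(ff')+\bigl(x_\al^{-1}s_\al(r)\bigr)\bullet\bigl((\de_\al\bullet f)(\de_\al\bullet f')\bigr).
\]
Substitute $\de_\al=x_\al(Z_\al-p_\al)$ twice in the last term. This gives the case $k=1$ of the identity
\[
Z_I\bullet\bigl(r\bullet(ff')\bigr)=\sum_{E,E'}(B_1\cdots B_k\cdot r)\bullet\bigl((Z_{I|_E}\bullet f)(Z_{I|_{E'}}\bullet f')\bigr).
\]
Each summand has the same shape as $r\bullet(ff')$, so the general case follows by induction on $k$. Now evaluate at $\de_e$.
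\end{proof}

\section{The structure constants of the twisted bases}\label{sec:main}

Let $t$ be a variable fixed by $W$, and put $\widehat U=U\bigl(NF(t,x_{-\la})\bigr)\in S[[t]]$.

\begin{thm}\label{thm:main}
Let $\{\xi_w\}$ be the twist of level $N$ of a Schubert basis $\{\zeta_w\}$ of $\Omega_T(G/P)$, and write
\[
\xi_u\,\xi_v=\sum_{w\ge u,v}C^w_{u,v}\,\xi_w .
\]
\begin{enumerate}
\item If $\zeta_w=Z^*_{I_w}$ is one of the bases of Example \ref{ex:GZ}, then
\[
C^w_{u,v}=\frac{U(z_w)}{U(z_u)U(z_v)}\sum_{E,E'}\bigl(B_1\cdots B_{\ell(w)}\cdot\widehat U\bigr)\Big|_{t=x_{\tau+\la}}\;d_{I_w|_E,u}\;d_{I_w|_{E'},v},
\]
where $E,E'$ run over the subsets of $\{1,\dots,\ell(w)\}$.
\item For these bases, and more generally for every convergent K-positive Schubert basis, there is an $N_0$ such that
\[
C^w_{u,v}\in\bbL_+[[x_1,\dots,x_n]]
\]
for all $N\ge N_0$ and all $u,v,w\in W^P$.
\end{enumerate}
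\end{thm}

For $N=0$ we have $\widehat U=1$, and (1) is the formula of \cite[Theorem 4.1]{GZ} for these bases. The hypothesis of K-positivity in (2) is necessary, because twisting has no effect in K-theory.

\begin{ex}\label{ex:A2}
Take type $A_2$, with $P=B$, $Z=-X$ and $I_{w_0}=(1,2,1)$. Put $x_{12}=F(x_1,x_2)$ and $b=x_1+x_2-(x_{\al_1}^{-1}+x_{-\al_1}^{-1})x_1x_2$. The table in \cite[\S4]{GZ} gives
\[
c^{w_0}_{s_1,s_1}=\frac{(b-x_{12})(b+x_{12}-x_1)}{x_1x_2x_{12}}=-a_{12}(x_1+2x_2)+\cdots .
\]
On the other hand, $c^{w}_{w,w}=x_1x_{12}$ for $w=s_1s_2$, and this series has $+a_{12}$ among its coefficients.

We have $U=1+2a_{12}t^2+\cdots$, and the coefficient of $\si_{w_0}$ in $\bar h^2\si_{s_1}^2$ is $28\al_1+20\al_2$. So the twisted constant is
\[
C^{w_0}_{s_1,s_1}=a_{12}\bigl((56N^2-1)x_1+(40N^2-2)x_2\bigr)+\cdots .
\]
\end{ex}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Dividing the definition of $C^w_{u,v}$ by the unit $U(Nh)$ shows, for any Schubert basis, that
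\begin{equation}\label{eq:C}
C^w_{u,v}=\frac{U(z_w)}{U(z_u)U(z_v)}\cdot\bigl(\text{coefficient of $\zeta_w$ in }U(Nh)\,\zeta_u\zeta_v\bigr).
\end{equation}
Write $\widehat U=\sum_jr_jt^j$. Comparing values at each $y\in W$ gives
\[
U(Nh)\,\zeta_u\zeta_v=\sum_jx_{\tau+\la}^j\,\bigl(r_j\bullet(\zeta_u\zeta_v)\bigr).
\]
The coefficient of $\zeta_w$ is obtained by pairing with $Z_{I_w}$. Apply Lemma \ref{lem:leibniz} to each term, and use $\langle\zeta_u,Z_I\rangle=d_{I,u}$.
\end{proof}

Part (2) is proved in \S\ref{sec:pos}. It yields a criterion for any oriented theory.

\begin{cor}\label{cor:iff}
Let $\mathsf h$ be an oriented cohomology theory with coefficient ring $R$, as in \cite[\S2]{GZ}, and let $R_+\subset R$ be a subsemiring. If $R_+$ contains the coefficients of the formal group law, then $\mathsf h_T(G/P)$ has a basis satisfying \eqref{eq:axioms} whose structure constants lie in $R_+[[x_1,\dots,x_n]]$. The converse holds if $P=B$ and $G$ has a simple factor of rank at least two.
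\end{cor}

\begin{proof}
For the first statement, specialize Theorem \ref{thm:main}(2) along $\bbL\to R$. For the converse, number the simple roots so that $s_1\al_2=\al_1+\al_2$, and put $w=s_1s_2$. By \eqref{eq:axioms}, the constant indexed by $w,w,w$ is $x_1F(x_1,x_2)$.
\end{proof}

\begin{rem}
For $Z=-X$ one may replace $\xi_e$ by $\zeta_e=1$ without losing positivity, because $\xi_e$ does not occur in products of the other classes.

The theorem has the following limits. The formula in (1) is not free of cancellation. We do not compute $N_0$. We also do not claim that the twisted bases for different $P$ are compatible with pull-back.
\end{rem}

\section{Comparison with singular cohomology}\label{sec:coh}

In this section $\{\zeta_w\}$ is any Schubert basis. Give $\bbN^n\times W^P$ the product order, and put
\[
\Supp(u,v)=\{(A,y):\al^A\text{ occurs in }\bar c^{\,y}_{u,v}\}.
\]
Fix a pair $(A,w)$. Let $\fa=(\al_1^{A_1+1},\dots,\al_n^{A_n+1})$. Let $J\subset H^*_T(G/P;\bbQ)$ be the span of the elements $\al^{A'}\si_y$ with $(A',y)\not\le(A,w)$. It is an ideal.

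\begin{lem}\label{lem:mono}
If $(\bar h-\mu(u))\si_u\si_v\in J$, then $\si_{u'}\si_{v'}\in J$ for all $u'>u$ and $v'\ge v$. If $\si_u\si_v\in J$, then $\si_{u'}\si_{v'}\in J$ for all $u'\ge u$ and $v'\ge v$.
\end{lem}

\begin{proof}
By \eqref{eq:chev}, the first hypothesis says that $\sum_{u'\gtrdot u}m_{u,u'}\si_{u'}\si_v\in J$. Each summand is nonnegative in the basis $\{\al^{A'}\si_y\}$, by Theorem \ref{thm:known}(1), and $J$ is spanned by part of this basis. So $\si_{u'}\si_v\in J$ for every cover $u'$ of $u$. Since $J$ is an ideal, the argument can be repeated in either factor.
\end{proof}

Put $S_\bbQ=(\bbL\otimes\bbQ)[[x_1,\dots,x_n]]$, and identify $\nu\in\Lambda$ with $\log_F(x_\nu)\in S_\bbQ$. This identification is additive and $W$-equivariant. We have $x_\nu=\nu\,\vartheta(\nu)$, where $\vartheta(t)=\exp_F(t)/t$ has constant term $1$. In particular, $\fa S_\bbQ$ is generated by the $x_i^{A_i+1}$.

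Moreover, $X_\al$ is a unit multiple of the classical divided difference operator. Hence every element of $\calA$ is an $S_\bbQ$-combination of the $\si_y$, and \eqref{eq:axioms} gives
\begin{equation}\label{eq:tri}
\zeta_u\in\theta_u\si_u+\sum_{u'>u}S_\bbQ\,\si_{u'},\qquad\theta_u=\prod_{\ga\in\Inv(u)}\vartheta(\ga).
\end{equation}
An element lies in the ideal $S_\bbQ J$ exactly when its coefficients of $\si_y$, for $y\le w$, lie in $\fa S_\bbQ$. By \eqref{eq:tri}, the same criterion holds with $\zeta_y$ in place of $\si_y$.

The following statement sharpens the condition $w\ge u,v$.

\begin{prop}\label{prop:supp}
If $x^A$ occurs in $c^w_{u,v}$, then $(A',y')\le(A,w)$ for some $(A',y')\in\Supp(u,v)$.
\end{prop}

\begin{proof}
Otherwise $\si_u\si_v\in J$. Then $\zeta_u\zeta_v\in S_\bbQ J$ by Lemma \ref{lem:mono} and \eqref{eq:tri}. So $c^w_{u,v}\in\fa S_\bbQ$, and $x^A$ does not occur.
\end{proof}

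Suppose now that $w\ge u,v$. By \eqref{eq:chev}, both $\mu(w)-\mu(u)$ and $\mu(w)-\mu(v)$ are nonnegative combinations of simple roots. Let $\Delta$ be the set of $j$ such that $\al_j$ occurs in at least one of them.

\begin{defn}
The exponent $A$ is \emph{rigid} for $(u,v,w)$ if every $(A',y')\in\Supp(u,v)$ with $(A',y')\le(A,w)$ satisfies $y'=w$ and $A'_j=A_j$ for all $j\in\Delta$.
\end{defn}

\begin{thm}\label{thm:rigid}
If $A$ is rigid, then the coefficient of $x^A$ in $c^w_{u,v}$ does not depend on the Schubert basis, and it lies in $\bbL_+$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:supp}, we may assume that $\si_u\si_v\notin J$. Then $\si_u\si_v\equiv c\,\si_w$ modulo $J$, where $c\ne0$ is the sum of the terms of $\bar c^{\,w}_{u,v}$ whose monomials divide $\al^A$. Let
\[
K=\{i:\al_ic\in\fa\}.
\]
Rigidity gives $\Delta\subset K$. We can write $c=c'\prod_{i\in K}\al_i^{A_i}$, where $c'$ is a polynomial in the $\al_i$ with $i\notin K$. In the ring
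\[
M'=\bbQ[\al_i:i\notin K]\big/\bigl(\al_i^{A_i+1}:i\notin K\bigr)
\]
we then have
\begin{equation}\label{eq:free}
c'\ne0,\qquad\al_ic'\ne0\quad\text{for all }i\notin K.
\end{equation}

\emph{Step 1: reduction to an identity in cohomology.}
Modulo $J$,
\[
(\bar h-\mu(u))\si_u\si_v\equiv(\mu(w)-\mu(u))\,c\,\si_w\equiv0,
\]
and the same holds with $u$ and $v$ exchanged. By Lemma \ref{lem:mono} and \eqref{eq:tri}, we get $\zeta_u\zeta_v\equiv\theta_u\theta_v\,c\,\si_w$ modulo $S_\bbQ J$. Thus
\begin{equation}\label{eq:forced}
c^w_{u,v}\equiv c\,\theta_u\theta_v\theta_w^{-1}\pmod{\fa S_\bbQ}.
\end{equation}
This proves independence of the basis.

Let $W_K$ be the subgroup generated by the $s_i$, $i\in K$. By \eqref{eq:chev}, the reflections along a saturated chain from $u$ or $v$ to $w$ lie in $W_K$. Hence $u=u_1w_*$, $v=v_1w_*$ and $w=w_1w_*$, where $u_1,v_1,w_1\in W_K$ and $w_*$ is the minimal element of $W_Kw$. For $y\in W_K$ we have
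\[
\Inv(yw_*)=\Inv(y)\sqcup y\Inv(w_*).
\]
For a root $\ga$, let $\ga'$ be obtained from $\ga$ by deleting the simple roots indexed by $K$. Then $(y\ga)'=\ga'$ for $y\in W_K$, and $\ga'\neq0$ for $\ga\in\Inv(w_*)$. So modulo the $\al_i$ with $i\in K$, each of $\theta_u,\theta_v,\theta_w$ equals $\prod_{\ga\in\Inv(w_*)}\vartheta(\ga')$.

We claim that there is a $q\in\bbN$ with
\begin{equation}\label{eq:claim}
c'=q\prod_{\ga\in\Inv(w_*)}\ga'\qquad\text{in }M'.
\end{equation}
Granting this, \eqref{eq:forced} becomes
\[
c^w_{u,v}\equiv q\prod_{i\in K}x_i^{A_i}\prod_{\ga\in\Inv(w_*)}x_{\ga'}\pmod{\fa S_\bbQ}.
\]
Each $x_{\ga'}$ is an iterated formal sum of the $x_i$, so it lies in $\bbL_+[[x_1,\dots,x_n]]$. The theorem follows, and it remains to prove \eqref{eq:claim}.

\emph{Step 2: restriction to a Levi subgroup.}
Let $L\supset T$ be the Levi subgroup with simple roots indexed by $K$, and let $B_L=B\cap L$. Regard the $\si_y$ as classes on $G/B$, and pull back along the map $L/B_L\to G/B$, $gB_L\mapsto gw_*B$. A class $\si_y$ with $y\ge w_*$ pulls back to zero unless $y\in W_Kw_*$.

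For $y\in W_K$, the class $\si_{yw_*}$ pulls back to $\si_y\,\varepsilon$, where
\[
\varepsilon|_{y'}=\prod_{\ga\in\Inv(w_*)}y'\ga\qquad(y'\in W_K).
\]
This follows from Billey's formula \cite{Bi}, applied to a reduced word for $y'$ followed by one for $w_*$. Indeed, by minimality of $w_*$, a subword with product in $W_Kw_*$ must contain all of the second word. Cancelling one factor $\varepsilon$, we obtain
\begin{equation}\label{eq:levi}
\si_{u_1}\si_{v_1}\,\varepsilon=\sum_{y\in W_K}\bar c^{\,yw_*}_{u,v}\,\si_y\qquad\text{in }H^*_T(L/B_L),
\end{equation}
where the constant is zero if $yw_*\notin W^P$.

Let $T_K$ be the quotient of $T$ by the centre of $L$. Let $\mathcal Y$ be the bundle over $\prod_{i\in K}\bbP^{A_i}$ with fibre $\overline{B_Lw_1B_L/B_L}$, associated with the principal $T_K$-bundle for which $\al_i$ gives $\calO(1)$ on the $i$th factor. These are the mixing spaces used in \cite{And,AGM}. The ring $M=H^*(\mathcal Y;\bbQ)$ has the basis $\al^D\si_y$, where $y\le w_1$ and $D\le A$ is supported on $K$. This basis is dual to the classes of the subvarieties obtained by the same construction from $(D,y)$.

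Call an element of $M$ nonnegative if its coordinates in this basis are nonnegative, and use the monomial basis in the same way for $M'$ and $M\otimes M'$. Products of nonnegative elements are nonnegative, by Theorem \ref{thm:known}(1). Let $\mathrm{pt}\in M$ be the basis element of top degree. Since $\si_u\si_v\equiv c\,\si_w$ modulo $J$, equation \eqref{eq:levi} gives
\begin{equation}\label{eq:top}
\si_{u_1}\si_{v_1}\,\varepsilon=\mathrm{pt}\otimes c'\qquad\text{in }M\otimes M'.
\end{equation}

Let $\chi$ run over the values of $\ga'$ for $\ga\in\Inv(w_*)$, and let $r_\chi$ be the multiplicity of $\chi$. The sum of root spaces $\fg(\chi)=\bigoplus_{\ga'=\chi}\fg_\ga$ is an $L$-module, and $\fg(\chi)\cap\mathrm{Ad}(w_*)\mathfrak b$ is a $B_L$-submodule. The weights of the quotient are the roots $\ga\in\Inv(w_*)$ with $\ga'=\chi$. Take the associated bundle on $L/B_L$ and twist it by the character $-\chi$ of $T$. The result is $T_K$-equivariant. It is a quotient of a trivial bundle whose weights $\ga-\chi$ are nonnegative combinations of the $\al_i$, $i\in K$. So it defines a globally generated bundle $\calV_\chi$ of rank $r_\chi$ on $\mathcal Y$. Comparing restrictions to the fixed points of $L/B_L$ shows that
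\[
\varepsilon=\prod_\chi\sum_{j=0}^{r_\chi}c_j(\calV_\chi)\otimes\chi^{r_\chi-j}.
\]
Schur classes of a globally generated bundle have nonnegative degree on subvarieties \cite[Example 12.1.7]{Fu}. Hence the classes
\begin{equation}\label{eq:schur}
c_j(\calV_\chi)\qquad\text{and}\qquad c_1(\calV_\chi)c_{j-1}(\calV_\chi)-c_j(\calV_\chi)\qquad(j\ge1)
\end{equation}
are nonnegative in $M$.

\emph{Step 3: matchings.}
Let $k=\dim\mathcal Y-\ell(u_1)-\ell(v_1)$. For $\mathbf j=(j_\chi)$ put
\[
\eta_{\mathbf j}=\si_{u_1}\si_{v_1}\prod_\chi c_{j_\chi}(\calV_\chi)\in M,\qquad\eta'_{\mathbf j}=\prod_\chi\chi^{r_\chi-j_\chi}\in M'.
\]
By \eqref{eq:top}, the nonnegative elements $\eta_{\mathbf j}\otimes\eta'_{\mathbf j}$ add up to $\mathrm{pt}\otimes c'\neq0$. So they vanish unless $|\mathbf j|=k$, and $k\ge0$. If $k=0$, only $\mathbf j=0$ contributes, and \eqref{eq:claim} follows.

Suppose that $k>0$, and fix $\mathbf j$ with $\eta_{\mathbf j}\otimes\eta'_{\mathbf j}\ne0$. If $j_\chi>0$, then lowering $j_\chi$ by one leaves the first tensor factor nonzero, by \eqref{eq:schur}. The second factor must then vanish, that is,
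\begin{equation}\label{eq:maximal}
\chi\,\eta'_{\mathbf j}=0\qquad\text{whenever }j_\chi>0.
\end{equation}

Form a bipartite graph with $\Inv(w_*)$ on the left and $A_i$ copies of each $i\notin K$ on the right. Join $\ga$ to the copies of $i$ if $\al_i$ occurs in $\ga$. For $E\subset\Inv(w_*)$, a monomial occurs in $\prod_{\ga\in E}\ga'\in M'$ exactly when it records the right endpoints of a matching whose set of left endpoints is $E$.

Choose $E$ to contain $r_\chi-j_\chi$ roots with $\ga'=\chi$, for each $\chi$. Then $E$ can be matched, and by \eqref{eq:maximal} no larger set $E\cup\{\ga\}$ can. So a matching of $E$ has no augmenting path, and it is a maximum matching, of size $\ell(w_*)-k$. By K\"onig's theorem there is a vertex cover of the same size. Every maximum matching uses every vertex of this cover.

Take $\ga\in\Inv(w_*)\setminus E$, and take $i\notin K$ such that $\al_i$ occurs in $\ga$. The vertex $\ga$ is not in the cover, so all copies of $i$ are. Every monomial of $c'$ comes from a matching of size $\ell(w_*)-k$, and is therefore divisible by $\al_i^{A_i}$. This contradicts \eqref{eq:free}. Hence $k=0$.
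\end{proof}

\section{Positivity of the structure constants}\label{sec:pos}

We now prove Theorem \ref{thm:main}(2). Let $\{\zeta_w\}$ be convergent and K-positive. The bases $Z^*_{I_w}$ satisfy these hypotheses by Example \ref{ex:GZ} and Lemma \ref{lem:conv}. Since $W^P$ is finite, it is enough to treat one triple with $w\ge u,v$.

For a series $\Phi(t)$, let $\Phi[t_0,\dots,t_r]$ be its divided difference. It is linear in $\Phi$, and for $\Phi=t^d$ it is the complete symmetric polynomial of degree $d-r$ in $t_0,\dots,t_r$. It commutes with translation of the variable.

By a \emph{chain} we mean a sequence $\bfy=(y_0<\dots<y_r=w)$ in $W^P$ with $y_0\ge u,v$. Its length is $r\ge0$. Write $h\zeta_y=x_{\mu(y)}\zeta_y+\sum_{y'>y}h_{y,y'}\zeta_{y'}$, and put
\begin{gather*}
R_\bfy=c^{y_0}_{u,v}\,h_{y_0,y_1}\cdots h_{y_{r-1},y_r},\\
\Theta(t)=\frac{U(t)\,U(z_w)}{U(z_u)\,U(z_v)}-1,\qquad\Theta_\bfy=N^r\,\Theta[z_{y_0},\dots,z_{y_r}].
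\end{gather*}
Expanding the powers of the triangular matrix of $Nh$ in \eqref{eq:C} gives
\begin{equation}\label{eq:chains}
C^w_{u,v}=c^w_{u,v}+\sum_\bfy R_\bfy\,\Theta_\bfy .
\end{equation}
We shall lift the right side to a nonnegative element of $\wt S=\wt\bbL[[x_1,\dots,x_n]]$.

We first lift the $\Theta_\bfy$. Regard $F$ as a series over $\wt\bbL$, and put $[1]x=x$ and $[m+1]x=F([m]x,x)$. For $\mu=\sum m_i\al_i$ with all $m_i\ge1$, lift $x_\mu$ to
\[
F\bigl([m_1]x_1,F([m_2]x_2,\dots)\bigr).
\]
This lift is nonnegative, increases with each $m_i$, and has linear part $\sum m_ix_i$. From now on $z_y$, $\Theta$ and $\Theta_\bfy$ denote the resulting lifts. We have
\[
z_u\ge Nx_i\ \text{ for all }i,\qquad z_y-z_u\ge0\ \text{ for }y\ge u,
\]
and $z_w-z_u\ge Nx_j$ if $\al_j$ occurs in $\mu(w)-\mu(u)$. The same statements hold for $v$.

\begin{lem}\label{lem:dom}
Let $N\ge1$. Then $\Theta_\bfy\ge0$ for every chain. Let $\bfy'$ be a chain of length $r'$, let $D\in\bbN^n$, and let $m$ be a monomial of weight $k$ in the $a_{ij}$.
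\begin{enumerate}
\item If $\bfy\subset\bfy'$ is a chain of length $r$ and $k=|D|+r'-r$, then
\[
m\,x^D\,\Theta_\bfy\le2N^{-k}\,\Theta_{\bfy'} .
\]
\item Suppose that $k=|D|+r'$ and that $m$ is not a power of $a_{11}$. If $r'\ge1$, or if $D_j>0$ for some $j\in\Delta$, then
\[
m\,x^D\le N^{-k}\,\Theta_{\bfy'} .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Put $V_u(s)=V(z_u,s)$ and $\pi_u=V_u(z_w-z_u)\ge0$, and define $V_v,\pi_v$ in the same way. Let
\[
\Theta^u_\bfy=N^r(1+\pi_v)\,V_u[z_{y_0}-z_u,\dots,z_{y_r}-z_u],
\]
and define $\Theta^v_\bfy$ by exchanging $u$ and $v$. We have $\Theta(t)=(1+\pi_v)V_u(t-z_u)+\pi_v$, and similarly with $u$ and $v$ exchanged. So $\Theta_\bfy=\Theta^u_\bfy=\Theta^v_\bfy$ if $r\ge1$. If $r=0$, then $\Theta_\bfy=\pi_u+\pi_v+\pi_u\pi_v$ and $\Theta^u_\bfy=\pi_u+\pi_u\pi_v$. Divided differences at nonnegative nodes preserve inequalities. In all cases, therefore,
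\begin{equation}\label{eq:sandwich}
0\le\Theta^u_\bfy,\ \Theta^v_\bfy\le\Theta_\bfy\le\Theta^u_\bfy+\Theta^v_\bfy .
\end{equation}

(1) Lemma \ref{lem:U}(1) gives
\[
V_u\ge m\,N^{|D|}x^Ds^{r'-r}\,V_u .
\]
The divided difference of $s^{r'-r}s^d$ at the nodes of $\bfy'$ is the complete symmetric polynomial of degree $d-r$ in these nodes. It is at least the divided difference of $s^d$ at the nodes of $\bfy$. Hence $\Theta^u_{\bfy'}\ge N^km\,x^D\Theta^u_\bfy$. Add the same inequality for $v$, and use \eqref{eq:sandwich}.

(2) If $r'\ge1$, Lemma \ref{lem:U}(2) gives $V_u\ge m\,N^{|D|}x^Ds^{r'}$. The divided difference of $s^{r'}$ at the nodes of $\bfy'$ is $1$, and the inequality follows. If $r'=0$, we may assume by symmetry that $\al_j$ occurs in $\mu(w)-\mu(u)$. Then
\[
\Theta_{\bfy'}\ge\pi_u\ge m\,(z_w-z_u)\,z_w^{k-1}\ge N^km\,x^D .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
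Each $R_\bfy$ is independent of $N$ and homogeneous of degree $\ell(u)+\ell(v)+r-\ell(w)$. It is convergent by Lemma \ref{lem:conv}. Lift each of its coefficients to a homogeneous element of $\wt\bbL$ of least norm. This gives a series $\wt R_\bfy\in\wt S$.

There are finitely many chains, and a term $mx^A$ of $\wt R_\bfy$ with $m$ of weight $k$ has $|A|=k+O(1)$. So there is a constant $\kappa\ge1$ with the following property. For each $k\ge1$, the absolute values of the coefficients of all terms of weight $k$, in all the $\wt R_\bfy$, add up to at most $\kappa^k$. Let $N\ge4\kappa$, so that $\sum_{k\ge1}(\kappa/N)^k\le\frac13$.

Let $\bar R_\bfy$ be the part of $\wt R_\bfy$ of weight $0$. It is the corresponding product in cohomology, with $x_i$ in place of $\al_i$. So it is nonnegative, by Theorem \ref{thm:known}(1) and \eqref{eq:chev}. Put
\[
\Pi=\sum_\bfy\bar R_\bfy\,\Theta_\bfy\ge0 .
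\]
If $(A',y')\in\Supp(u,v)$ and $\bfy'$ is a saturated chain from $y'$ to $w$, then $\bar R_{\bfy'}\ge x^{A'}$. Hence
\begin{equation}\label{eq:Pi}
x^{A'}\Theta_{\bfy'}\le\Pi .
\end{equation}

\emph{The sum over chains in \eqref{eq:chains}.}
Let $mx^A$ occur in $\wt R_\bfy$, where $m$ has weight $k\ge1$. Then $x^A$ is divisible by a monomial occurring in $c^{y_0}_{u,v}$. Proposition \ref{prop:supp} gives $(A',y')\in\Supp(u,v)$ with $(A',y')\le(A,y_0)$. Choose a saturated chain $\bfy'\supset\bfy$ from $y'$ to $w$. Its length is $r'=\ell(w)-\ell(y')$. Since $|A'|=\ell(u)+\ell(v)-\ell(y')$, homogeneity gives $k=|A-A'|+r'-r$. By Lemma \ref{lem:dom}(1) and \eqref{eq:Pi},
\[
m\,x^A\,\Theta_\bfy\le2N^{-k}\,\Pi .
\]
Summing over all such terms, we get
\begin{equation}\label{eq:first}
\sum_\bfy\wt R_\bfy\,\Theta_\bfy\ge\Pi-\tfrac23\Pi=\tfrac13\Pi .
\end{equation}

\emph{The first term in \eqref{eq:chains}.}
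The series $\wt R_{(w)}$ is a lift of $c^w_{u,v}$. For each rigid $A$, replace its coefficient of $x^A$ by a nonnegative lift, which exists by Theorem \ref{thm:rigid}. Call the new lift $\wt c$.

Let $mx^A$ have a negative coefficient in $\wt c$, where $m$ has weight $k$. Then $A$ is not rigid. Also $m$ is not a power of $a_{11}$, by K-positivity, and in particular $k\ge1$. As $A$ is not rigid, there is $(A',y')\le(A,w)$ in $\Supp(u,v)$ such that either $y'<w$, or $A'_j<A_j$ for some $j\in\Delta$. Apply Lemma \ref{lem:dom}(2) to $D=A-A'$ and a saturated chain from $y'$ to $w$. With \eqref{eq:Pi}, this gives $mx^A\le N^{-k}\Pi$. Summing, we get
\begin{equation}\label{eq:second}
\wt c\ge-\tfrac13\Pi .
\end{equation}

By \eqref{eq:chains}, the series $\wt c+\sum_\bfy\wt R_\bfy\Theta_\bfy\in\wt S$ is a lift of $C^w_{u,v}$. Its coefficients are integers, and they are nonnegative by \eqref{eq:first} and \eqref{eq:second}.
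\end{proof}

\section{Structure constants for resolutions of Schubert varieties}\label{sec:res}

We turn to the non-equivariant ring $\Omega^*(G/P)$. A \emph{resolution} is a birational morphism from a smooth projective variety. The classes of any resolutions $\wt Y_w\to Y(w)$, $w\in W^P$, form an $\bbL$-basis of $\Omega^*(G/P)$, because $G/P$ is cellular (see \cite{HK}).

The signs of the structure constants depend on the resolutions. For example, in $\bbP^4$ blow up a point of the Schubert plane and leave the other Schubert varieties unchanged. The square of the hyperplane class then has coefficient $-a_{12}$ at the point class.

\begin{thm}\label{thm:res}
Let $\wt Y_w\to Y(w)$, $w\in W^P$, be any resolutions, and let $\mathcal L$ be a very ample line bundle on $G/P$. Let $Y'_w$ be the blow-up of $\wt Y_w$ along the preimage of the base locus of a general pencil in $|\mathcal L^N|$. Then each $Y'_w\to Y(w)$ is a resolution. For all large $N$, the structure constants of the basis $\{[Y'_w]\}$ of $\Omega^*(G/P)$ lie in $\bbL_+$.
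\end{thm}

The proof uses the series
\[
\omega(t)=1+\sum_{i\ge1}a_{i1}t^i,\qquad U_1(t)=\omega(t)-a_{11}t,\qquad U_1(\exp_Ft)=\sum_{k\ge0}b_kt^k .
\]
Since $\log_F'=1/\omega$, the $a_{i1}$ are polynomial generators of $\bbL\otimes\bbQ$. Let $\mathcal M_k$ be the set of monomials of weight $k$ in the $a_{i1}$, other than $a_{11}^k$.

\begin{lem}\label{lem:b}
For $k\ge2$, the element $b_k$ is a linear combination of the monomials in $\mathcal M_k$ in which every coefficient is strictly positive.
\end{lem}

\begin{proof}
Write $\exp_Ft=\sum_{k\ge0}e_kt^{k+1}$, and let $e_{k,i}$ be the coefficient of $t^k$ in $(\exp_Ft)^i$. From $\exp_F'=\omega(\exp_F)$ we get, for $k\ge1$,
\[
(k+1)e_k=\sum_{i=1}^ka_{i1}e_{k,i},\qquad b_k=\sum_{i=2}^ka_{i1}e_{k,i}.
\]
Since $e_0=1$, the element $e_{k,i}$ is $e_{k-i}$ plus a polynomial with nonnegative coefficients in the $e_j$, $j<k$. By induction, every monomial of weight $k$ in the $a_{i1}$ has a positive coefficient in $e_k$. The second formula now gives the lemma.
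\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}]
In this proof put $\zeta_w=[\wt Y_w]$ and $h=c_1(\mathcal L^N)$. By Bertini's theorem, the centre of each blow-up is empty or smooth of codimension two. So $Y'_w$ is smooth, and it is the zero scheme in $\wt Y_w\times\bbP^1$ of a section of $\mathcal L^N\boxtimes\calO(1)$. Its class there is $F(h,y)=h+\omega(h)y$, where $y=c_1(\calO(1))$. Pushing forward and using $[\bbP^1]=-a_{11}$ gives
\[
[Y'_w]=U_1(h)\,\zeta_w .
\]
As $U_1(h)$ is a unit, the structure constant $C^w_{u,v}$ is the coefficient of $\zeta_w$ in $U_1(h)\zeta_u\zeta_v$. It has weight $k=\ell(w)-\ell(u)-\ell(v)$, and we may assume $k\ge0$.

By Kleiman's transversality theorem, for general $g_1,g_2\in G$ the intersection $g_1Y(u)\cap g_2Y(v)\cap X(w)$ is empty or of pure dimension $k$. Let $\nu\ge0$ be its degree with respect to $\mathcal L$.

Suppose that $\nu=0$. Then $\zeta_u\zeta_v$ is represented by the fibre product of the translated resolutions, whose image misses $X(w)$. So $U_1(h)\zeta_u\zeta_v$ pairs to zero with a resolution of $X(y)$, for every $y\le w$. The pairing of $\zeta_{y'}$ with this resolution is $0$ unless $y'\le y$, and is $1$ for $y'=y$. By induction on $y$, we get $C^y_{u,v}=0$ for all $y\le w$.

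Suppose that $\nu>0$. Let $J_k\subset\bbL$ be the group generated by the monomials of weight $k$ in all the $a_{ij}$, other than $a_{11}^k$. It is the kernel, in weight $k$, of the specialization to $x+y+\beta xy$. So $\mathcal M_k$ is a basis of $J_k\otimes\bbQ$. Write
\[
C^w_{u,v}=q\,a_{11}^k+C',\qquad q\in\bbZ,\quad C'\in J_k .
\]
Schubert varieties have rational singularities, so $[Y'_w]$ specializes to $[\calO_{Y(w)}]$ in K-theory. Thus $q$ is independent of $N$, and $q\ge0$ by Brion's theorem, the non-equivariant case of Theorem \ref{thm:known}(2). If $k\le1$, then $J_k=0$ and we are done.

Let $k\ge2$. Over $\bbQ$ we have $h=\exp_F(N\eta)$, where $\eta=\log_Fc_1(\mathcal L)$. Hence $U_1(h)=\sum_jN^jb_j\eta^j$. The coefficient of $\zeta_w$ in $\eta^j\zeta_u\zeta_v$ has weight $k-j$. It vanishes for $j>k$, and for $j=k$ it equals $\nu$. Therefore
\begin{equation}\label{eq:asym}
C'=\nu N^kb_k+O(N^{k-1})\qquad\text{in }J_k\otimes\bbQ .
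\end{equation}

The group $J_k/\bbZ\mathcal M_k$ is finite and is generated by the image of the semigroup $J_k\cap\bbL_+$. So this semigroup contains a finite set of coset representatives. Subtract from $C'$ the representative of its coset. The difference has integer coordinates in the basis $\mathcal M_k$. For large $N$ these coordinates are positive, by \eqref{eq:asym} and Lemma \ref{lem:b}. Hence $C'\in\bbL_+$.
\end{proof}

Finally, we show that the basis in Theorem \ref{thm:main}(2) cannot in general be made of resolutions.

\begin{prop}\label{prop:no}
Let $G/P$ be the Grassmannian of $2$-planes in $\bbC^4$. For every choice of $T$-equivariant resolutions of the $Y(w)$, some structure constant of their classes lies outside $\bbL_+[[x_1,x_2,x_3]]$.
\end{prop}

\begin{proof}
Specialize to the law $x+y+\epsilon\bigl((x+y)^6-x^6-y^6\bigr)$ over $\bbZ[\epsilon]/(\epsilon^2)$. This sends $\bbL_+$ into $\bbN+\bbN\epsilon$, and it kills the elements of weights $1$ and $2$. Restrict also to the subtorus on which $\al_2$ and $\al_3$ are trivial. So $x_2=x_3=0$, and we write $t=x_1$.

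The variety $Y=Y(s_1s_2)\cong\bbP^2$ consists of the $2$-planes inside the span of the last three coordinate vectors, and the subtorus acts trivially on it. The Schubert varieties in $Y$ are $Y$ itself, a line and a point. After our specialization, their resolutions have the classes $1,l,l^2$ on $Y$, where $l=c_1(\calO(1))$. Indeed, any correction terms are non-equivariant and have coefficients of weight $1$ or $2$.

The normal bundle of $Y$ is $\calO^3/\calO(-1)$, twisted by the character $\al_1$. So the coefficient of the point class in $[Y]^2$ is the coefficient of $l^2$ in the Euler class
\[
\frac{t^3}{t-_Fl}=\frac{t^3}{t-l}-\epsilon\,\frac{t^3\bigl((t-l)^6-t^6+l^6\bigr)}{(t-l)^2}.
\]
This coefficient is $1-3\epsilon t^5$.
\end{proof}

\end{document}
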